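\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\DD{{\mathcal D}}
\def\VV{{\mathcal V}}
\def\cc{{\mathfrak c}}
\def\Hd{H^{\sf disc}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On integral discrete homology of pro-$p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a non-abelian free pro-$p$-group of finite rank or a non-solvable Demushkin group. We prove that the second integral homology of the underlying discrete group is the direct sum of a free abelian group and a rational vector space, both of rank continuum. We also compute the discrete homology of a free product of RFRS pro-$p$-groups in terms of the factors, and we find a free abelian summand of rank continuum in the second homology of every pro-$p$-group of deficiency at least two.
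\end{abstract}
\maketitle

\section{Introduction}

Fix a prime $p$. If $G$ is a pro-$p$-group, we write $\Hd_n(G,M)$ for the homology of its underlying abstract group. These groups can be far larger than the continuous ones, even for the free pro-$p$-group $\hat F_p$ of finite rank $\geq 2$.

A.K. Bousfield asked whether $\Hd_2(\hat F_p,\ZZ/p)$ is zero \cite[Problem 4.11]{Bousfield77}, and later showed that the mod-$p$ homology is uncountable in at least one of the degrees $2$ and $3$ \cite{Bousfield92}. S.O. Ivanov and R. Mikhailov \cite{IM} answered the question by proving that $\Hd_2(\hat F_p,\ZZ/p)$ is uncountable. They detect classes in a metabelian quotient, so their method gives a lower bound and leaves the following problem.

\medskip
\noindent{\bf Problem.} Determine the groups $\Hd_n(\hat F_p,\ZZ)$.
\medskip

The strongest results in this direction are due to V. Ionin, S.O. Ivanov, A. Kuzminskiy and R. Mikhailov \cite{IIKM}. They show that in degrees $n\geq 3$ the homology of $\hat F_p$ is the sum of the homology groups of its maximal abelian subgroups, taken up to conjugacy. In degree two they show that this sum injects and that $\Hd_2(\hat F_p,\ZZ)$ is torsion-free (Theorem C and Corollary C.1 there). For the pronilpotent completion of a free group, in which centralizers are cyclic, they prove more: the cohomological dimension is two and the second homology is free abelian (Theorem A there).

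Here we determine the remaining group $\Hd_2(\hat F_p,\ZZ)$, by a method that is not limited to free groups. For a finitely generated pro-$p$-group $G$ put $G_{(0)}=G$, and let $G_{(i+1)}$ consist of the elements that every continuous homomorphism $G_{(i)}\to\ZZ_p$ sends into $p\ZZ_p$. We call $G$ an {\it RFRS pro-$p$-group} if $\bigcap_i G_{(i)}=1$ (compare \cite{Agol,KS}). This class contains every finitely generated pro-$p$-group whose open subgroups have torsion-free abelianization, and it is closed under finite direct products and finitely generated closed subgroups. Let $b_1(U)$ be the $\ZZ_p$-rank of the abelianization of $U$, and set
$$\beta(G)=\limsup_{i\to\infty}\ b_1(G_{(i)})/[G:G_{(i)}].$$
We write $\cc$ for the cardinality of the continuum and $\amalg$ for the free pro-$p$ product.

\vspace{.4cm}\noindent{\bf Main Theorem.}
\begin{enumerate}
\item If $G$ is a free pro-$p$-group of finite rank $\geq 2$ or a non-solvable Demushkin group, then
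$$\Hd_2(G,\ZZ)\cong \ZZ^{\oplus\cc}\oplus\QQ^{\oplus\cc},\qquad \Hd_n(G,\ZZ)\cong\QQ^{\oplus\cc}\quad(n\geq 3).$$
\item If $A$ and $B$ are nontrivial RFRS pro-$p$-groups, then
\begin{align*}
\Hd_2(A\amalg B,\ZZ)&\cong \Hd_2(A,\ZZ)\oplus\Hd_2(B,\ZZ)\oplus\ZZ^{\oplus\cc}\oplus\QQ^{\oplus\cc},\\
\Hd_n(A\amalg B,\ZZ)&\cong \Hd_n(A,\ZZ)\oplus\Hd_n(B,\ZZ)\oplus\QQ^{\oplus\cc}\quad(n\geq3).
\end{align*}
\item If $G$ is any finitely generated pro-$p$-group with $\beta(G)>0$, then $\ZZ^{\oplus\cc}$ is a direct summand of $\Hd_2(G,\ZZ)$. This holds in particular if $G$ has a pro-$p$ presentation with $d$ generators and at most $d-2$ relations.
\end{enumerate}
\vspace{.25cm}

The theorem of \cite{IM} follows from (1) by reduction modulo $p$. The part of (1) concerning free groups in degrees $n\geq3$ is the result of \cite{IIKM} quoted above. Our proof uses neither of these results.

The argument runs as follows.

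Section 2 introduces affine actions of a locally RFRS group $\Gamma$ on vector spaces over its Linnell division ring. In such an action every nontrivial element has exactly one fixed point. Let $X$ be the set of these points. Our main tool is Theorem \ref{theorem_pd}, which says that
\begin{equation}\label{eq_intro}
\pd_{\ZZ[\Gamma]}\Ker(\ZZ[X]\to\ZZ)\leq 1,
\end{equation}
with no restriction on the cardinality of $\Gamma$ or on the stabilizers. Hence the stabilizers carry all homology and cohomology of $\Gamma$ in degrees $\geq3$, and all of $H_2(\Gamma,\ZZ)$ except for a free abelian summand.

Section 3 deals with finitely generated subgroups. A theorem of Kielak lets us expand differences of fixed points as Novikov series, and the coefficients of these series turn out to define a tree. Section 4 assembles this local information into a transfinite filtration, which proves \eqref{eq_intro}. Unlike flat dimension, projective dimension can grow in a direct limit. What prevents this here is the splitting property in Proposition \ref{proposition_local}(3). It shows that, apart from permutation modules, the steps of the filtration are induced from finitely generated subgroups.

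In Section 5 we use L\"uck approximation to study the stabilizers when $\Gamma$ is a pro-$p$-group. Main Theorem is deduced in Section 6. The free summand is large because it is the group of relations in a free presentation of $\ZZ_p$.

Several ideas come from earlier work. Kielak's method, trees with trivial edge stabilizers and relative augmentation modules of projective dimension one are applied to the pronilpotent completion in \cite[\S\S2--4]{IIKM}, and Lemma \ref{lemma_index} is taken from there. Their bound on the cohomological dimension, in finite rank, is the special case of \eqref{eq_intro} with $\Gamma$ the pronilpotent completion. The use of the invertibility of $1-g$ in the study of cocycles follows Peterson and Thom \cite{PT}, and the construction of trees from nested cuts follows Dicks and Dunwoody \cite{DD}.

The RFRS hypothesis is essential to our proof of (2). We do not know whether the same formulas hold for arbitrary torsion-free factors.

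\section{Affine actions over the Linnell division ring}

A discrete group $G$ is {\it RFRS} \cite{Agol} if it has a chain $G=G_{(0)}\supseteq G_{(1)}\supseteq\cdots$ of normal subgroups of finite index, with trivial intersection, such that $G_{(i+1)}$ contains
$$N_i=\Ker\big(G_{(i)}\to H_1(G_{(i)},\QQ)\big).$$
If $G$ is also finitely generated, then every nontrivial subgroup $H$ maps onto $\ZZ$: consider the last $i$ with $H\subseteq G_{(i)}$. In Sections 2--4, $\Gamma$ is a nontrivial group whose finitely generated subgroups are RFRS.

For a finitely generated $G\subseteq\Gamma$, the division closure $\DD_G$ of $\QQ[G]$ in the algebra of operators affiliated to the von Neumann algebra of $G$ is a division ring \cite{JL}. For an arbitrary $G\subseteq\Gamma$, let $\DD_G$ be the union of these rings over the finitely generated subgroups. We use the following standard property (see \cite[\S3]{OS}).

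\begin{enumerate}
\item[(L)] For $H\subseteq G$, the sums $\sum_{Hg}\DD_Hg$ and $\sum_{gH}g\DD_H$ over the cosets are direct. They are equal to $\DD_G$ if $[G:H]<\infty$.
\end{enumerate}

Thus $\Tor_*^G(\DD_G,-)=\Tor_*^H(\DD_H,-)$ if $[G:H]<\infty$. If $U=K\rtimes\langle t\rangle$, then $\DD_U$ is the Ore ring of fractions of the skew polynomial ring $\DD_K[t^{\pm1}]$, so it embeds in the division ring $\DD_K(\!(t)\!)$ of skew Laurent series. We call a left $\ZZ[G]$-module $M$ {\it null} if $\DD_G\otimes_GM=0$. Null modules are closed under quotients, extensions, direct limits and induction. If $H\neq1$, then $\ZZ[G/H]$ is null.

\begin{Theorem}[{\cite[Theorem 5.2]{Kielak}}]\label{theorem_Kielak}
Let $G\neq 1$ be a finitely generated RFRS group and $A$ a square matrix over $\QQ[G]$ that is invertible over $\DD_G$. Then for some $i$ there is a decomposition $G_{(i)}=K\rtimes\langle t\rangle$, with $t\ne1$, such that $A$, regarded as a matrix over $\QQ[G_{(i)}]$, is invertible over both $\QQ[K](\!(t)\!)$ and $\QQ[K](\!(t^{-1})\!)$.
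\end{Theorem}

This is the cited theorem for a complex with one differential, with a rational character chosen from the open symmetric set that it provides. The subgroup of finite index constructed in its proof is a term of the given chain.

\begin{Lemma}[cf. {\cite[Lemma 3.1]{IIKM}}]\label{lemma_index}
Let $G$ be a finitely generated RFRS group and $M$ a $\ZZ[G]$-module. If $\pd M\leq1$ over some $G_{(i)}$, then $\pd M\leq1$ over $G$.
\end{Lemma}
\begin{proof}
For a module $P$ over a group $U=K\rtimes\ZZ$ there is an exact sequence
\begin{equation}\label{eq_Wang}
0\longrightarrow\ZZ[U]\otimes_KP\longrightarrow\ZZ[U]\otimes_KP\longrightarrow P\longrightarrow0,
\end{equation}
so $\pd_UP\leq\pd_KP+1$. The groups $G/N_0$ and $N_j/N_{j+1}\subseteq G_{(j+1)}/N_{j+1}$ are free abelian of finite rank. Since $\pd_{N_i}M\leq 1$, it follows that $n=\pd_GM$ is finite. The functor $\Ext_G^n(M,-)$ is right exact, and every module $L$ is a quotient of $\ZZ[G]\otimes_{G_{(i)}}L$. So $\Ext^n_{G_{(i)}}(M,L)$ maps onto $\Ext^n_G(M,L)$, and $n\leq1$.
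\end{proof}

Let $W$ be a left $\DD_\Gamma$-vector space and $b:\Gamma\to W$ a cocycle, that is, $b(gh)=b(g)+gb(h)$. We call $w\mapsto gw+b(g)$ an {\it affine action} of $\Gamma$. Every $g\neq1$ has a unique fixed point $x_g=(1-g)^{-1}b(g)$. For a nontrivial subgroup $G$ and a $G$-set $Y$ we put
$$X_G=\{x_g\mid 1\neq g\in G\},\qquad \Delta(Y)=\Ker(\ZZ[Y]\to\ZZ),\qquad \VV_G=\DD_G\otimes_G\Delta(X_G),$$
and $X=X_\Gamma$. The space $\VV_G$ is the direct limit of the spaces $\VV_H$ over finitely generated $H\subseteq G$. Neither $X_G$ nor $\VV_G$ changes on passing to a subgroup of finite index. We denote an element of $\Delta(X_G)$ and its image in $\VV_G$ by the same symbol. The obvious map $\VV_G\to W$ shows that $y-x\neq0$ in $\VV_G$ for $x\neq y$. Moreover,
\begin{equation}\label{eq_centre}
y-x_g=(1-g)^{-1}(y-gy)\quad\text{in }\VV_G.
\end{equation}

An {\it edge} is an ordered pair $e=(e^-,e^+)$ of distinct points of $X_G$; we identify it with $e^+-e^-$. The group $G$ acts freely on edges. A {\it basis} of $X_G$ is a $G$-invariant set $E$ of edges whose orbit representatives form a basis of $\VV_G$. Bases exist, since edges span $\VV_G$. For a basis $E$, the free module $\ZZ[E]$ embeds in $\Delta(X_G)$.

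By a {\it relation} on $X_G$ we mean a $G$-invariant equivalence relation $\rho$. Let $\Delta_\rho$ be the span of the differences $y-x$ with $(x,y)\in\rho$, so that $\Delta(X_G)/\Delta_\rho=\Delta(X_G/\rho)$. Given a basis $E$, put $E_\rho=E\cap\rho$. For a class $C$, let $G_C$ be its stabilizer and $E_C$ the set of edges of $E$ with both ends in $C$. We say that $\rho$ is
\begin{itemize}
\item {\it strong} if $\Delta_\rho/\ZZ[E_\rho]$ is null;
\item {\it centered} if $x_g\in C$ for every class $C$ and every $1\ne g\in G_C$.
\end{itemize}

\begin{Lemma}\label{lemma_strong}
If $\rho$ is strong, then $E_C$ spans $\DD_{G_C}\otimes_{G_C}\Delta(C)$ for every class $C$. In particular, $\Delta(C)$ maps into $\DD_{G_C}E_C\subseteq\VV_G$, and $E_C\neq\emptyset$ if $|C|>1$. The sum of the subgroups $\DD_{G_C}E_C$ over all classes is direct.
\end{Lemma}
\begin{proof}
The module $\Delta_\rho/\ZZ[E_\rho]$ is the direct sum, over the orbits of classes, of the modules induced from $\Delta(C)/\ZZ[E_C]$. This gives the first claim. For the last one, decompose $\VV_G$ according to the orbits in $E$. If $e\in E_C$, then only the classes $gC$ contribute to the summand $\DD_Ge$, and $gC$ contributes $g\DD_{G_C}e$. Now apply (L).
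\end{proof}

\section{Technical results about Novikov series and trees}

Throughout this section $G\neq1$ is a finitely generated subgroup of $\Gamma$ and $E$ is a basis of $X_G$. Only Proposition \ref{proposition_local} is used later.

If $Y\subseteq Y'$ are nonempty $G$-subsets of $X_G$, then $\Delta(Y')/\Delta(Y)=\ZZ[Y'\setminus Y]$ is null. If $Y$ has finitely many orbits, then $\Delta(Y)$ is finitely generated. Hence $\VV_G$ is finite-dimensional, and it equals $\DD_G\otimes_G\Delta(Y)$ for all sufficiently large $Y$ with finitely many orbits. Fix such a $Y$ containing the ends of all edges of $E$. We may require $Y$ to contain any given finite set.

\begin{Lemma}\label{lemma_fg}
There is a subgroup $U=G_{(i)}=K\rtimes\langle t\rangle$ such that $\Delta(Y)/\ZZ[E]$ is finitely generated over $\ZZ[K]$.
\end{Lemma}
\begin{proof}
The module $N=\Delta(Y)/\ZZ[E]$ is finitely generated and null. So among the relations between its generators there are the rows of a square matrix invertible over $\DD_G$. Apply Theorem \ref{theorem_Kielak}, and let $m$ be the corresponding column of generators of $N$ over $U$. Multiplying the relations by truncations of the two inverse matrices, we get $m=P_+m=P_-m$ in $\QQ\otimes N$. Here $P_\pm$ are matrices over $\QQ[U]$ involving only the powers $t^{\pm1},\dots,t^{\pm n}$, for some $n$. By induction on $|j|$, all entries of $t^jm$ lie in the $\QQ[K]$-span of the entries of $t^{-n}m,\dots,t^nm$.

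Thus $\QQ\otimes N$ is generated over $\QQ[K]$ by finitely many differences $y-x$. The quotient of $N$ by their $\ZZ[K]$-span has the form $\Delta(Y/\sigma)$ for an equivalence relation $\sigma$. It is a free abelian group and is rationally zero, so it is zero.
\end{proof}

Fix $U$, $K$ and $t$, and let $\varphi:U\to\ZZ$ be the projection with $\varphi(t)=1$. Put $\hat\VV=\DD_K(\!(t)\!)\otimes_{\DD_U}\VV_G$. Representatives of the finitely many $U$-orbits in $E$ form a basis of $\hat\VV$. A vector $v$ is {\it Novikov} if its coordinates lie in $\QQ[K](\!(t)\!)$. Equivalently, $v$ is a formal sum $\sum_{e\in E}\lambda_e(v)e$ with rational coefficients whose support $\supp v$ meets every set $\{ue\mid\varphi(u)\leq n\}$ in a finite set.

\begin{Lemma}\label{lemma_support}
\begin{enumerate}
\item All elements of $\Delta(Y)$ are Novikov.
\item Let $H\subseteq G$ be a subgroup and $E'\subseteq E$ an $H$-invariant subset. If $v\in\DD_HE'$ is Novikov, then $\supp v\subseteq E'$.
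\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Let $m$ be a finite column of elements that generate $\Delta(Y)$ over $\ZZ[K]$ modulo $\ZZ[E]$. Expressing $t^{-1}m$ through $m$ gives $m=tPm+c$, with $P$ a matrix over $\ZZ[K]$ and $c$ a column over $\ZZ[E]$. Hence $m=\sum_{n\geq0}(tP)^nc$ in $\hat\VV$.

(2) By (L) we have $\DD_HE'=\DD_{H\cap U}E'$, so we may assume that $H\subseteq U$. The Laurent series $\sum_nc_nh_n$ with $c_n\in\DD_{H\cap K}$, $h_n\in H$ and $\varphi(h_n)=n$ form a division subring of $\DD_K(\!(t)\!)$, which therefore contains $\DD_H$. So the component of $v$ at an orbit $Ke$ lies in the $\DD_{H\cap K}$-span of $E'\cap Ke$. It also lies in $\QQ[Ke]$. By (L) it is supported in $E'$.
\end{proof}

Define the $U$-set
$$\Omega=Y\cup\{x_g\mid 1\neq g\in K,\ \text{$x_g-y$ is Novikov for $y\in Y$}\}.$$
We regard $X_G$ as a subset of an affine space over $\hat\VV$. The action of $U$ extends to this space, and $x_u$ is the only fixed point of $u\neq1$. For points $x,y$ of this space that differ from points of $Y$ by Novikov vectors, put
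$$f_e(x)=\lambda_e(x-e^-),\qquad [x,y]=\supp(y-x)=\{e\mid f_e(x)\neq f_e(y)\}.$$
Note that $f_e(e^-)=0$ and $f_e(e^+)=1$, while $f_e$ has equal values at the two ends of any other edge of $E$. Let $\bar\Omega$ be the set of those $x$ that satisfy
\begin{equation}\label{eq_nested}
f_e(x)^2-f_e(x)=0,\qquad \big(f_e(x)-f_e(d^-)\big)\big(f_d(x)-f_d(e^-)\big)=0
\end{equation}
for all $e,d\in E$ with $e\neq d$.

\begin{Lemma}\label{lemma_tree}
We have $\Omega\subseteq\bar\Omega$. If $x,y\in\bar\Omega$ and $e\in[x,y]$, then $[x,e^\pm]\subseteq[x,y]$.
\end{Lemma}
\begin{proof}
Consider the functions $f:\Omega\to\QQ$ such that, for all $x,y\in\Omega$, the series
$$\sum_{u\in U}\big(f(u^{-1}y)-f(u^{-1}x)\big)u$$
lies in $\QQ[K](\!(t)\!)$. They form a $\QQ$-algebra containing all $f_e$. Each of them defines a $U$-homomorphism $\Delta(\Omega)\to\DD_K(\!(t)\!)$. The module $\Delta(\Omega)/\ZZ[E]$ is null. Hence such a function is constant as soon as it has equal values at the two ends of every edge of $E$. The left-hand sides in \eqref{eq_nested} have this property and vanish at $e^-$, so they vanish on $\Omega$.

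Suppose that $d\in[x,e^\pm]\setminus[x,y]$. Then $d\neq e$, and the factor $f_d-f_d(e^-)$ is nonzero at both $x$ and $y$. By \eqref{eq_nested} we get $f_e(x)=f_e(d^-)=f_e(y)$, a contradiction.
\end{proof}

Let $S\subseteq E$ be contained in finitely many $K$-orbits. Define a graph $T_S$ with edge set $S$, whose vertices are obtained from $\Omega$ by identifying $x$ and $y$ whenever $[x,y]\cap S=\emptyset$. Let $\pi_S$ be the projection of $\Omega$ onto the vertices. The graph $T_S$ is a tree. Indeed, it is connected by Lemma \ref{lemma_tree} and induction on $|[x,y]\cap S|$, and it has no cycles because $f_e$ changes only across $e$. The chain of the path from $\pi_Sx$ to $\pi_Sy$ is
$$\lambda_S(y-x)=\sum_{e\in S}\lambda_e(y-x)e.$$
A subgroup that preserves $S$ acts on $T_S$ with trivial edge stabilizers, so each of its nontrivial elements fixes at most one vertex. If $1\neq g\in K$ and $x_g\in\Omega$, then for $S=Ke$ the path from $\pi_Sy$ to $g\pi_Sy$ therefore passes through $\pi_Sx_g$. Hence
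\begin{equation}\label{eq_elliptic}
[x_g,y]\subseteq[y,gy]\quad\text{for all }y\in\Omega.
\end{equation}

\begin{Lemma}\label{lemma_Grushko}
Let $L\subseteq K$ be a finitely generated subgroup and $\Omega_0\subseteq\Omega$ a finite union of $L$-orbits. There is a finite union $S\subseteq E$ of $L$-orbits such that $\pi_S$ is injective on $\Omega_0$ and every vertex stabilizer of $L$ in $T_S$ fixes a point of $\Omega$.
\end{Lemma}
\begin{proof}
The maps $\lambda_{Le}:\Delta(\Omega_0)\to\ZZ[Le]\cong\ZZ[L]$ separate the points of $\Omega_0$. They lie in the finite-dimensional right $\DD_L$-space $\Hom_L(\Delta(\Omega_0),\DD_L)$, so finitely many of them already separate the points. Thus $\pi_S$ is injective on $\Omega_0$ for all large $S$.

Let $r(S)$ be the first Betti number of $L\backslash T_S$, and $n(S)$ the number of orbits of vertices with nontrivial stabilizer. By Grushko's theorem $r(S)+n(S)$ is at most the rank of $L$. Among the large sets $S$ choose one with $2r(S)+n(S)$ maximal. For $S'\supseteq S$, each vertex $v$ of $T_S$ is replaced in $T_{S'}$ by an $L_v$-tree with analogous invariants $r_v,n_v$. We have $r(S')=r(S)+\sum r_v$ and $n(S')=\sum n_v$, with sums over the orbits. If $L_v\neq1$, then $2r_v+n_v\geq1$, with equality only if $L_v$ fixes a vertex. By maximality, every nontrivial $L_v$ fixes a vertex, necessarily unique, in every $T_{S'}$.

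Fix such a $v$ and a point $y\in Y$. The chains of the paths from these fixed vertices to $\pi_{S'}y$ are compatible. They define a formal sum $a$ of edges, finite on each $L$-orbit, with $(h-1)a=hy-y$ for all $h\in L_v$. If $h\neq1$, then $a$ vanishes on every $L$-orbit that misses $[y,hy]$, so $a$ is Novikov. By \eqref{eq_centre} we get $a=y-x_h$. Thus $x_h$ is independent of $h$ and lies in $\Omega$.
\end{proof}

\begin{Lemma}\label{lemma_cyclic}
For $x\in X_G\setminus\Omega$ the stabilizer $U_x$ is infinite cyclic.
\end{Lemma}
\begin{proof}
We have $U_x\neq1$, and the claim is clear if $K_x=1$. Let $K_x\neq1$ and $y\in Y$. If some $g\in U_x$ had $\varphi(g)>0$, then $y-x=\sum_{n\geq0}g^n(y-gy)$ would be Novikov and $x$ would lie in $\Omega$. So $U_x\subseteq K$.

Let $L\subseteq U_x$ be finitely generated. Its nontrivial elements fix no point of $\Omega$, so by Lemma \ref{lemma_Grushko} it acts freely on some $T_S$. Then $L$ is free, and $h-1\mapsto\lambda_S(hy-y)$ embeds its augmentation ideal in $\ZZ[S]$ with free cokernel. Hence the elements $\lambda_S(hy-y)$ span a subspace of $\DD_L\otimes_L\ZZ[S]$ whose dimension is the rank of $L$. By (L), the map $\lambda_S$ extends from Novikov vectors to a $\DD_L$-linear map $\hat\VV\to\DD_L\otimes_L\ZZ[S]$. Since $hy-y=(h-1)(y-x)$, the dimension is at most one. So $U_x$ is locally cyclic. It maps onto $\ZZ$, hence it is cyclic.
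\end{proof}

Call a $K$-invariant equivalence relation $\sigma$ on $\Omega$ {\it good} if every class $C$ satisfies:
\begin{enumerate}
\item[(a)] $[x,y]\subseteq E_C$ for all $x,y\in C$;
\item[(b)] if $1\neq g\in K$ preserves $C$ and $x_g\in\Omega$, then $x_g\in C$.
\end{enumerate}
Equality and the total relation are good. By Lemmas \ref{lemma_strong} and \ref{lemma_support}(2), so is the restriction to $\Omega$ of any strong centered relation on $X_G$.

\begin{Lemma}\label{lemma_projective}
If $\sigma\subseteq\tau$ are good, then $\Delta_\tau/(\Delta_\sigma+\ZZ[E_\tau])$ is a finitely generated projective $\ZZ[K]$-module.
\end{Lemma}
\begin{proof}
Put $N_\sigma=\Delta(\Omega)/(\Delta_\sigma+\ZZ[E])$. By (a) we have $\Delta_\tau\cap\ZZ[E]=\ZZ[E_\tau]$, so the module in question is the kernel of the surjection $N_\sigma\to N_\tau$. It is enough to prove that $N_\sigma$ is finitely generated projective for every good $\sigma$.

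We first prove that it is flat. Take $L$, $\Omega_0$ and $S$ as in Lemma \ref{lemma_Grushko}. For each class $C$ and each vertex $v$ of $T_S$ we choose a point $s(C,v)\in C$, equivariantly under $L$, so that $s(C,\pi_Sy)=y$ for $y\in C\cap\Omega_0$. This is possible because $\pi_S$ is injective on $\Omega_0$, and a nontrivial stabilizer of a pair $(C,v)$ fixes a point of $\Omega$, which lies in $C$ by (b). Define an $L$-homomorphism $\theta:\ZZ[S]\to\Delta_\sigma$ by
$$\theta(e)=s(C,\pi_Se^+)-s(C,\pi_Se^-)\ \text{ for }e\in E_C,\qquad\theta(e)=0\ \text{ for }e\notin E_\sigma.$$
If $x,y\in C\cap\Omega_0$, then by (a) the sum $\theta\lambda_S(y-x)$ telescopes to $y-x$. So $\theta\lambda_S$ is the identity on $\Delta_\sigma\cap\Delta(\Omega_0)$.

The module $\Delta(\Omega)$ is the direct limit of the modules $\ZZ[K]\otimes_L\Delta(\Omega_0)$. Taking for $\sigma$ the total relation, we see that the map from each of them to $\Delta(\Omega)$ factors through the free module $\ZZ[K]\otimes_L\ZZ[S]$. So $\Delta(\Omega)$ is flat. For general $\sigma$, let $M$ be a right module and let $\xi\in M\otimes_K\Delta_\sigma$ vanish in $M\otimes_K\Delta(\Omega)$. For suitable $L$ and $\Omega_0$, it comes from an element of $M\otimes_L(\Delta_\sigma\cap\Delta(\Omega_0))$ that vanishes in $M\otimes_L\Delta(\Omega_0)$. Applying $\theta\lambda_S$ gives $\xi=0$. So $\Delta_\sigma$ is pure in $\Delta(\Omega)$, and $\Delta(\Omega)/\Delta_\sigma$ is flat.

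Let $O$ run over the $K$-orbits in $E\setminus E_\sigma$. By (a) the maps $\lambda_O$ vanish on $\Delta_\sigma$, and the composite
$$\bigoplus_O\ZZ[O]\longrightarrow\Delta(\Omega)/\Delta_\sigma\longrightarrow\prod_O\ZZ[O]$$
is the standard inclusion, which is pure. Hence the first map is a pure embedding, and its cokernel $N_\sigma$ is flat.

In particular $N=\Delta(\Omega)/\ZZ[E]$ is flat. The exact sequence
$$0\longrightarrow\Delta(Y)/\ZZ[E]\longrightarrow N\longrightarrow\ZZ[\Omega\setminus Y]\longrightarrow0$$
then embeds $\bigoplus H_1(K_x,\ZZ)$, summed over the $K$-orbits in $\Omega\setminus Y$, in the coinvariants $(\Delta(Y)/\ZZ[E])_K$. The latter group is finitely generated by Lemma \ref{lemma_fg}, and each $K_x$ maps onto $\ZZ$. So there are finitely many orbits. Therefore $N$ and its quotient $N_\sigma$ are finitely generated.

Finally, write $N_\sigma=\ZZ[K]^n/R$, and choose finitely many elements of $R$ that span $\DD_KR\subseteq\DD_K^n$. By Villamayor's criterion for flatness, some homomorphism $\ZZ[K]^n\to R$ fixes these elements. It extends $\DD_K$-linearly, so it fixes all of $R$. Thus $N_\sigma$ is projective.
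\end{proof}

\begin{Lemma}\label{lemma_cover}
Let $\rho$ be a strong centered relation on $X_G$ and $m\in\Delta(\Omega)$. If $\supp m$ is covered by finitely many of the sets $E_C$, then $m\in\Delta_\rho$.
\end{Lemma}
\begin{proof}
Let $\sigma$ be the restriction of $\rho$ to $\Omega$. In this proof, classes are classes of $\sigma$. Let $\tau$ consist of the pairs $(x,y)$ in $\Omega$ such that $[x,y]$ is covered by finitely many sets $E_C$. It is good by Lemma \ref{lemma_tree} and \eqref{eq_elliptic}. It contains $\sigma$, and $E_\tau=E_\sigma$. By Lemma \ref{lemma_projective}, $\Delta_\tau/\Delta_\sigma$ is finitely generated over $\ZZ[K]$. We claim that $\tau=\sigma$.

Consider the bipartite $U$-graph $\mathcal F$ whose vertices are the classes and the points of $\bar\Omega$, with $C$ joined to $z$ if $[c,z]\subseteq E_C$ for $c\in C$. It is a forest. Indeed, along an embedded cycle $z_1,C_1,z_2,C_2,\dots$ the nonzero vectors $z_{j+1}-z_j$ would have disjoint supports and sum zero.

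Let $x,y\in\bar\Omega$ and $[x,y]\subseteq E_{C_1}\cup\dots\cup E_{C_n}$. We show by induction on $n$ that $x$ and $y$ are connected in $\mathcal F$. We may assume that there is an edge $e\in[x,y]\cap E_{C_1}$. Let $x'$ be obtained by adding to $e^-$ the part of $x-e^-$ supported on $E_{C_1}$. Then $x'$ satisfies \eqref{eq_nested}: for edges in $E_{C_1}$ it behaves as $x$ does, and for $d\notin E_{C_1}$ the value $f_d(x')$ is the constant value of $f_d$ on $C_1$. By Lemma \ref{lemma_tree} we have $[x,x']\subseteq[x,y]\setminus E_{C_1}$, so $x$ is connected to $x'$ by induction, and $x'$ is joined to $C_1$. The same applies to $y$.

Thus for $(x,y)\in\tau$ there is a unique embedded path in $\mathcal F$ from the class of $x$ to the class of $y$. Taking its chain defines a $U$-homomorphism from $\Delta_\tau/\Delta_\sigma$ to the $1$-chains of $\mathcal F$. By finite generation, the edges of all these paths lie in finitely many $K$-orbits. They form a $U$-set and $[U:K]$ is infinite, so every such edge $(C,z)$ is fixed by some $1\neq g\in U$. Then $z=x_g$ lies in $X_G$, and it is $\rho$-equivalent to the points of $C$ because $\rho$ is centered. Following the path, we get $(x,y)\in\rho$. So $\tau=\sigma$.

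Now change $m$ by an element of $\Delta_\sigma$ so that $m=\sum n_jz_j$ with pairwise inequivalent $z_j\in\Omega$. By (a) this preserves the hypothesis. Since $\tau=\sigma$, no set $[z_j,z_k]$ with $j\neq k$ is contained in $\supp m$. Choose a finite $S\subseteq E\setminus\supp m$ meeting all these sets. The vertices $\pi_Sz_j$ are distinct, and $\sum n_j\pi_Sz_j$ is the boundary of $\lambda_S(m)=0$. Hence $m=0$.
\end{proof}

\begin{Proposition}\label{proposition_local}
Let $G\neq1$ be a finitely generated subgroup of $\Gamma$ and $E$ a basis of $X_G$.
\begin{enumerate}
\item Let $E_1\subseteq E$ be $G$-invariant, and let $x,y\in X_G$ satisfy $y-x\in\DD_GE_1$. Then there is a strong centered relation $\sigma$ with $E_\sigma\subseteq E_1$, such that $x,y$ lie in one class $C$ and all classes other than the translates of $C$ are singletons.
\item If $\sigma\subseteq\tau$ are strong centered relations, then $\pd_G(\Delta_\tau/\Delta_\sigma)\leq1$ and $\Tor_1^G(\DD_G,\Delta_\tau/\Delta_\sigma)=0$.
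\item Let $\sigma$ be a strong centered relation and $m_1,\dots,m_n\in\Delta(X_G)$. Suppose that $m_k\in\DD_{H_k}E_k$, where the $H_k$ are subgroups of $G$ and the $E_k\subseteq E$ are pairwise disjoint $H_k$-invariant sets. If $\sum m_k\in\Delta_\sigma$, then $m_k\in\Delta_\sigma$ for all $k$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $\sigma\subseteq\tau$ be relations on $X_G$ whose restrictions to $\Omega$ are good, and all of whose classes with more than one point meet $\Omega$. Consider the $U$-modules
\begin{equation}\label{eq_filtration}
\Delta_\sigma\subseteq\Delta_\sigma+\ZZ[E_\tau]\subseteq\Delta_\sigma+(\Delta_\tau\cap\Delta(\Omega))\subseteq\Delta_\tau.
\end{equation}
The first quotient is the free module $\ZZ[E_\tau\setminus E_\sigma]$. The second quotient $P$ is finitely generated projective over $\ZZ[K]$ by Lemma \ref{lemma_projective}. It is null, since $\DD_K\otimes_KP$ is finite-dimensional and hence torsion over $\DD_K[t^{\pm1}]$. The sequence \eqref{eq_Wang} gives $\pd_UP\leq1$ and, by counting dimensions, $\Tor_1^U(\DD_U,P)=0$. The third quotient is the permutation module on those points outside $\Omega$ that are singletons for $\sigma$ but not for $\tau$. By Lemma \ref{lemma_cyclic} it is a sum of modules $\ZZ[U]/\ZZ[U](g-1)$ with $g\ne1$. So it too is null, has projective dimension at most one, and has $\Tor_1^U(\DD_U,-)=0$.

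(2) By Lemma \ref{lemma_strong} the filtration applies to $\sigma$ and $\tau$. It gives both claims over $U$. They hold over $G$ by Lemma \ref{lemma_index} and (L).

(1) Put $C=\{z\in X_G\mid z-x\in\DD_GE_1\}$. The translates of $C$ are equal or disjoint, so together with singletons they define a relation $\sigma$. Clearly $E_\sigma\subseteq E_1$, and $\sigma$ is centered by \eqref{eq_centre}. Choose $Y$ containing $x$. For $z,z'\in\Omega$ the condition $z'-z\in\DD_GE_1$ means that $[z,z']\subseteq E_1$. So the restriction of $\sigma$ to $\Omega$ is good by Lemma \ref{lemma_tree}. The filtration \eqref{eq_filtration} for equality and $\sigma$ shows that $\Delta_\sigma/\ZZ[E_\sigma]$ is null.

(3) Choose $Y$ so that all $m_k$ lie in $\Delta(Y)$. By (a), the support of $\sum m_k$ is covered by finitely many sets $E_C$. The supports of the $m_k$ are disjoint by Lemma \ref{lemma_support}(2), so each of them is covered by the same sets. Apply Lemma \ref{lemma_cover}.
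\end{proof}

\section{Projective dimension of the module $\Delta(X)$}

Fix a basis $E$ of $X=X_\Gamma$ and write $\DD=\DD_\Gamma$. Let $G\ne1$ be finitely generated. By (L), edges of $E$ that have ends in $X_G$ and lie in different $G$-orbits are independent in $\VV_G$. We equip every $X_G$ with a basis containing all edges of $E$ with ends in $X_G$.

A relation on $X$ is {\it closed} if it contains $E$ and is strong and centered. It is {\it almost closed} if it contains $E$, is strong, and $\Gamma_C\cap\Gamma_x$ is a free group for every class $C$ and every point $x\notin C$.

\begin{Lemma}\label{lemma_closure}
Every almost closed relation $\rho$ is contained in a closed relation $\bar\rho$ with $\pd_\Gamma(\Delta_{\bar\rho}/\Delta_\rho)\leq1$.
\end{Lemma}
\begin{proof}
Form a bipartite graph by joining a class $C$ to a point $x$ whenever $\Gamma_C\cap\Gamma_x\neq1$. This includes all $x\in C$. By Lemma \ref{lemma_strong} and \eqref{eq_centre}, two points joined to $C$ differ by an element of $\DD_{\Gamma_C}E_C$. The sum of these groups is direct, so the graph is a forest. Contract the edges $(C,x)$ with $x\in C$. We get an oriented $\Gamma$-forest with vertex set $X/\rho$, whose edge stabilizers are nontrivial free groups. Its components define a relation $\rho_1\supseteq\rho$, and $\Delta_{\rho_1}/\Delta_\rho$ is the permutation module on its edges. This module is null and has projective dimension at most one. In particular $\rho_1$ is strong.

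Let $C_1$ be a class of $\rho_1$ and $x\notin C_1$. The group $\Gamma_{C_1}\cap\Gamma_x$ acts on the tree corresponding to $C_1$. If a nontrivial element fixed a vertex $C$, then $x$ would be joined to $C$ and would lie in $C_1$. So the action is free and the group is free. Thus $\rho_1$ is almost closed.

Iterate, and let $\bar\rho=\bigcup_n\rho_n$. It is strong, and it is centered by construction. The bound follows from Auslander's lemma \cite[Proposition 3]{Auslander}: if a module has a continuous well-ordered filtration whose quotients have projective dimension at most one, then the same bound holds for the module.
\end{proof}

\begin{Lemma}\label{lemma_approximation}
Let $\rho$ be closed and let $\Phi\subseteq\Delta_\rho$ be finite. For every sufficiently large finitely generated $G\subseteq\Gamma$ there is a strong centered relation $\sigma\subseteq\rho$ on $X_G$ with $\Phi\subseteq\Delta_\sigma$.
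\end{Lemma}
\begin{proof}
We may assume that $\Phi$ consists of differences $y-x$ with $x,y$ in a common class $C$. The stabilizer of a point of $C$ preserves $C$, and $\rho$ is centered, so $C=X_{\Gamma_C}$. By Lemma \ref{lemma_strong}, $y-x$ lies in the span of $E_C$ in $\VV_{\Gamma_C}$. Hence for some finitely generated $H\subseteq\Gamma_C$ it lies in the span of edges of $E$ already in $\VV_H$. Proposition \ref{proposition_local}(1) gives a strong relation $\sigma_H$ on $X_H\subseteq C$ that contains $(x,y)$, and whose basis edges all belong to $E$.

Let $G$ contain these finitely many subgroups $H$. The relation on $X_G$ generated by the $\sigma_H$ is contained in $\rho$. It is strong, since modulo its basis edges its module is a quotient of a sum of null modules. Now adjoin the pairs $(z,x_g)$ for all $1\ne g\in G$ with $gz$ equivalent to $z$, and repeat this countably many times. We stay inside $\rho$. At each step the new generators $z-x_g$ are annihilated by $1-g$ modulo the previous module, so strongness is preserved. The union is the required $\sigma$.
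\end{proof}

\begin{Corollary}\label{corollary_flat}
If $\rho$ is closed, then $\Delta(X/\rho)$ has flat dimension at most one, and $\Tor_1^\Gamma(\DD,\Delta(X/\rho))=0$.
\end{Corollary}
\begin{proof}
By Lemma \ref{lemma_approximation}, any homomorphism from a finitely presented module to $\Delta(X/\rho)$ factors through some $\ZZ[\Gamma]\otimes_G\Delta(X_G/\sigma)$ with $\sigma$ strong and centered. This module has projective dimension at most one by Proposition \ref{proposition_local}(2), applied with $\tau$ the total relation. The first claim follows, since $\Tor$ commutes with direct limits. The same proposition gives
$$\Tor_1^\Gamma(\DD,\Delta(X))=\varinjlim\Tor_1^G(\DD_G,\Delta(X_G))=0.$$
Finally, $\DD\otimes_\Gamma\Delta_\rho$ is spanned by $E$, so it embeds in $\VV_\Gamma$. This proves the second claim.
\end{proof}

\begin{Lemma}\label{lemma_step}
Let $\rho$ be closed and $x,y\in X$. There is a closed relation $\rho''\supseteq\rho$ that contains $(x,y)$ and satisfies $\pd_\Gamma(\Delta_{\rho''}/\Delta_\rho)\leq1$.
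\end{Lemma}
\begin{proof}
Write $y-x$ in $\VV_\Gamma$ as a linear combination of edges $e_1,\dots,e_s\in E$ from different $\Gamma$-orbits. Choose a finitely generated $G$ such that this equation holds in $\VV_G$. Apply Proposition \ref{proposition_local}(1) with $E_1=\bigcup_jGe_j$ to get a relation $\sigma$ on $X_G$ and its class $C\ni x,y$. Put $H=G_C$. The sets $\gamma E_C$, for $\gamma\in\Gamma/H$, are pairwise disjoint. Indeed, suppose that $e$ and $\gamma e$ lie in $E_C$. Then they lie in the same orbit $Ge_j$. The action on edges is free, so $\gamma\in G$, and hence $\gamma\in H$.

Let $\rho'$ be the relation on $X$ generated by $\rho$ and $\sigma$. Put $M=\Delta_{\rho'}/\Delta_\rho$ and $M_0=\Delta_\sigma/\Delta_{\sigma\cap\rho}$. We claim that the natural surjection
\begin{equation}\label{eq_induced}
\ZZ[\Gamma]\otimes_GM_0=\bigoplus_{\gamma\in\Gamma/H}\Delta(\gamma C/\rho)\longrightarrow M
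\end{equation}
is an isomorphism. Let $m_k\in\Delta(\gamma_kC)$, for finitely many distinct cosets $\gamma_kH$, and suppose that $\sum m_k\in\Delta_\rho$. By Lemma \ref{lemma_approximation} there are a finitely generated $G'$ containing $G$ and all $\gamma_k$, and a strong centered relation $\sigma'\subseteq\rho$ on $X_{G'}$, such that $\sum m_k\in\Delta_{\sigma'}$. By Lemma \ref{lemma_strong}, in $\VV_{G'}$ the element $m_k$ lies in the span of $\gamma_kE_C$ over $\DD_{\gamma_kH\gamma_k^{-1}}$. Proposition \ref{proposition_local}(3) gives $m_k\in\Delta_{\sigma'}\subseteq\Delta_\rho$ for all $k$. This proves the claim.

Next we show that $\rho'$ is almost closed. Since $E_\sigma\subseteq E\subseteq\rho$, the module $M_0$ is a quotient of the null module $\Delta_\sigma/\ZZ[E_\sigma]$. So $\rho'$ is strong. Consider the bipartite graph on $(X/\rho)\sqcup(\Gamma/H)$ in which $\gamma H$ is joined to the $\rho$-classes that meet $\gamma C$. Its components correspond to the classes of $\rho'$. It is a forest, because an embedded cycle would give a nonzero element of the kernel of \eqref{eq_induced}. If $g\neq1$ fixes a vertex, then $x_g$ lies in the corresponding $\rho'$-class, as $\rho$ and $\sigma$ are centered. So for a $\rho'$-class $C'$ and $z\notin C'$ the group $\Gamma_{C'}\cap\Gamma_z$ acts freely on a tree, and is free.

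Let $\rho''\supseteq\rho'$ be the closed relation given by Lemma \ref{lemma_closure}. It remains to prove that $\pd_GM_0\leq1$. By Lemma \ref{lemma_closure} and Corollary \ref{corollary_flat} for $\rho''$, the module $\Delta(X/\rho')$ has flat dimension at most one. The sequence $0\to M\to\Delta(X/\rho)\to\Delta(X/\rho')\to0$ and Corollary \ref{corollary_flat} for $\rho$ now give $\Tor_1^\Gamma(\DD,M)=0$. By \eqref{eq_induced}, $\Tor_1^G(\DD_G,M_0)=0$. Hence in the exact sequence
$$0\longrightarrow\Delta_{\sigma\cap\rho}/\ZZ[E_\sigma]\longrightarrow\Delta_\sigma/\ZZ[E_\sigma]\longrightarrow M_0\longrightarrow0$$
the first term is null. So $\sigma\cap\rho$ is a strong relation on $X_G$. It is also centered, and Proposition \ref{proposition_local}(2) gives $\pd_GM_0\leq1$.
\end{proof}

\begin{Theorem}\label{theorem_pd}
Let $\Gamma\neq1$ be a group whose finitely generated subgroups are RFRS. For an affine action of $\Gamma$ on a $\DD_\Gamma$-vector space, let $X$ be the set of points with nontrivial stabilizer. Then the $\ZZ[\Gamma]$-module $\Delta(X)$ has projective dimension at most one.
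\end{Theorem}
\begin{proof}
The graph with vertex set $X$ and edge set $E$ is a forest, since $\ZZ[E]$ embeds in $\Delta(X)$. Its components define a relation $\rho$ with $\Delta_\rho=\ZZ[E]$ free. If $C$ is a component and $x\notin C$, then $\Gamma_C\cap\Gamma_x$ acts freely on the tree $C$. So $\rho$ is almost closed.

Start with the closed relation $\bar\rho$ of Lemma \ref{lemma_closure}. Well-order $X\times X$, and adjoin the pairs one at a time by Lemma \ref{lemma_step}. At limit ordinals take unions, which are again closed. This gives a continuous filtration of $\Delta(X)$ whose quotients have projective dimension at most one. Apply Auslander's lemma.
\end{proof}

\begin{Corollary}\label{corollary_homology}
In the situation of Theorem \ref{theorem_pd}, let $x$ run over orbit representatives in $X$. For every $\ZZ[\Gamma]$-module $M$ and every $n\geq3$,
$$H_n(\Gamma,M)\cong\bigoplus_xH_n(\Gamma_x,M),\qquad H^n(\Gamma,M)\cong\prod_xH^n(\Gamma_x,M).$$
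Moreover, $H_2(\Gamma,\ZZ)\cong L\oplus\bigoplus_xH_2(\Gamma_x,\ZZ)$ with $L$ free abelian. If $|\Gamma|=\cc$ and the kernel of
\begin{equation}\label{eq_H1}
\bigoplus_xH_1(\Gamma_x,\ZZ)\longrightarrow H_1(\Gamma,\ZZ)
\end{equation}
contains a copy of $\ZZ_p$, then $L\cong\ZZ^{\oplus\cc}$.
\end{Corollary}
\begin{proof}
Apply homology, and the functors $\Ext^*_\Gamma(-,M)$, to $0\to\Delta(X)\to\ZZ[X]\to\ZZ\to0$. By Shapiro's lemma we get the first two isomorphisms and, with integral coefficients, the exact sequence
$$0\to\bigoplus_xH_2(\Gamma_x)\to H_2(\Gamma)\to H_1(\Gamma,\Delta(X))\to\bigoplus_xH_1(\Gamma_x)\to H_1(\Gamma).$$
If $0\to P_1\to P_0\to\Delta(X)\to0$ is a projective resolution, then $H_1(\Gamma,\Delta(X))$ is a subgroup of the free abelian group $(P_1)_\Gamma$. So the image $L$ of $H_2(\Gamma)$ is free, and it splits off.

For the last claim, let $P$ be the preimage of $\ZZ_p$ in $H_1(\Gamma,\Delta(X))$. It is free of rank at least $\cc$, and $P/L\cong\ZZ_p$. If $L$ had rank less than $\cc$, it would lie in the span of a proper subset of a basis of $P$. Then $\ZZ_p$ would map onto $\ZZ$, which is impossible because $\ZZ_p$ is divisible by the primes $\ell\neq p$. The rank of $L$ is at most $|\Gamma|=\cc$.
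\end{proof}

\section{Point stabilizers in pro-$p$-groups}

Let $G$ be an RFRS pro-$p$-group. The subgroups $G_{(i)}$ form a base of neighbourhoods of the identity, and intersecting with them shows that every abstract subgroup of $G$ is RFRS. In particular $G$ is torsion-free. A $G$-set $Y$ with a base point $y_0$ gives an affine action on
$$W_Y=\DD_G\otimes_G\Delta(Y),\qquad b(g)=gy_0-y_0.$$
For $Y=G$ we take $y_0=1$. Below, $\Phi(V)$ is the Frattini subgroup of $V$, $d(V)$ is its number of generators, and coinvariants of profinite modules are continuous coinvariants.

\begin{Lemma}\label{lemma_Lueck}
Let $V\subseteq G$ be an open subgroup, and let $h_1,\dots,h_n\in V$ have a common fixed point in $W_Y$. For all large $i$ let $\Delta(Y)\to M_i$ be a $V$-homomorphism to a $\QQ_p[V/G_{(i)}]$-module. Then the images of the elements $h_jy_0-y_0$ generate a submodule of $M_i$ of dimension at most $(1+o(1))[V:G_{(i)}]$.
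\end{Lemma}
\begin{proof}
If $w$ is the fixed point, then $b(h_j)=(1-h_j)w$. So these elements span a subspace of dimension at most one in $W_Y=\DD_V\otimes_V\Delta(Y)$. The module $\Delta(Y)$ is a direct limit of finitely presented $\ZZ[V]$-modules, and the same bound holds for lifts of the elements to one of them. Let $P$ be its presentation matrix, and let $P'$ be obtained by adding rows that represent the lifts. The ranks of $P'$ and $P$ over $\DD_V$ differ by at most one.

By L\"uck's approximation theorem \cite{Lueck}, applied to the subgroup generated by the supports of the entries, the rank over $\DD_V$ of a matrix over $\ZZ[V]$ is the limit of its ranks in the regular representations of $V/G_{(i)}$, divided by $[V:G_{(i)}]$. The dimension in the statement is at most the difference of these ranks for $P'$ and $P$.
\end{proof}

\begin{Lemma}\label{lemma_inequality}
Let $V\subseteq G$ be an open subgroup, and let $H$ be the closed subgroup generated by elements $h_1,\dots,h_n\in V$ with a common fixed point in $W_G$. Put $R=\Ker(\FF_p[\![V/H]\!]\to\FF_p)$. Then for every open subgroup $U\subseteq V$,
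$$\dim_{\FF_p}R_U\geq\beta(G)\,[G:U].$$
\end{Lemma}
\begin{proof}
Let $I$ be the augmentation ideal of $\ZZ_p[\![V]\!]$. The module $M_i=\QQ_p\otimes_{\ZZ_p}I_{G_{(i)}}$ has dimension $[V:G_{(i)}]-1+b_1(G_{(i)})$. A $V$-equivariant retraction $G\to V$ gives maps $\Delta(G)\to M_i$. By Lemma \ref{lemma_Lueck}, the quotient of $M_i$ by the submodule generated by the $h_j-1$ has dimension at least $b_1(G_{(i)})-o([V:G_{(i)}])$. Since $R$ is the quotient of $I/pI$ by the submodule generated by the $h_j-1$, this dimension is at most $\dim R_{G_{(i)}}$. By Nakayama's lemma, $\dim R_{G_{(i)}}\leq[U:G_{(i)}]\dim R_U$ for large $i$. Divide by $[U:G_{(i)}]$ and let $i\to\infty$.
\end{proof}

We will use the following observation twice. An element commuting with $g\neq1$ fixes $x_g$. So if any two elements of a nontrivial stabilizer lie in a procyclic subgroup, then this stabilizer is a centralizer. It is then closed, and isomorphic to $\ZZ_p$.

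A non-solvable Demushkin group is a Poincar\'e duality pro-$p$-group $G$ of dimension two with $d(G)\geq3$. Its open subgroups $U$ are one-relator groups of the same kind, with $d(U)-2=[G:U](d(G)-2)$. Its closed subgroups of infinite index are free \cite[I.4.5]{Serre}. In particular, its two-generated closed subgroups are free.

\begin{Proposition}\label{proposition_Demushkin}
Let $G$ be a nontrivial free pro-$p$-group of finite rank or a non-solvable Demushkin group. Then $G$ is an RFRS pro-$p$-group, and all nontrivial stabilizers in $W_G$ are isomorphic to $\ZZ_p$.
\end{Proposition}
\begin{proof}
If $G$ is free, then $(G_{(i)})$ is the Frattini series. Let $G$ be Demushkin, and put $N=\bigcap G_{(i)}$. A continuous homomorphism $G_{(i)}\to\ZZ_p$ sends $G_{(i+k)}$ into $p^k\ZZ_p$. So $N$ maps into the torsion subgroup of $G_{(i)}^{ab}$, which is cyclic. As $N^{ab}=\varprojlim G_{(i)}^{ab}$, the group $N$ is procyclic. Suppose that $N\neq1$. For any $g\neq1$, the closed subgroup generated by $N$ and $g$ is free and solvable, hence procyclic. So $N$ is central and meets every nontrivial closed subgroup nontrivially. Then all two-generated closed subgroups, being free, are abelian. This is a contradiction, so $N=1$.

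Let $h_1,h_2$ have a common fixed point, and suppose that the closed subgroup $H$ generated by them is not procyclic. We have $H/\Phi(H)=\varprojlim V/\Phi(V)$ over open $V\supseteq H$, so $h_1,h_2$ are independent in some $V/\Phi(V)$. Put $n=d(V)$. The module $R$ of Lemma \ref{lemma_inequality} has $\dim R_V=n-2$.

If $G$ is free, then $\beta(G)[G:V]=n-1$, which contradicts the lemma. If $G$ is Demushkin, then $\beta(G)[G:V]=n-2$, and the lemma gives $\dim R_U\geq(n-2)[V:U]$ for all open $U\subseteq V$. Hence the surjection $\FF_p[\![V]\!]^{n-2}\to R$ is an isomorphism. The augmentation ideal of $\FF_p[\![V]\!]$ maps onto $R$, with kernel induced from the augmentation ideal of $\FF_p[\![H]\!]$. This kernel is free because $H$ is free. So the augmentation ideal of $\FF_p[\![V]\!]$ is free, although $V$ has cohomological dimension two. This is a contradiction.
\end{proof}

\begin{Proposition}\label{proposition_product}
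Let $A,B$ be nontrivial RFRS pro-$p$-groups, $G=A\amalg B$ and $Y=G/A\sqcup G/B$. Then $G$ is an RFRS pro-$p$-group. The map $y\mapsto y-y_0$ embeds the $G$-set $Y$ in $W_Y$, and all nontrivial stabilizers of the other points are isomorphic to $\ZZ_p$.
\end{Proposition}
\begin{proof}
We use three known facts \cite[Chapter 9]{RZ}, \cite{HR}. First, $\hat\Delta=\Ker(\ZZ_p[\![Y]\!]\to\ZZ_p)$ is a free $\ZZ_p[\![G]\!]$-module of rank one. Second, stabilizers of distinct points of $Y$ intersect trivially. Third, the Kurosh theorem holds: a finitely generated closed subgroup $H$ is the free pro-$p$ product of a free group and the stabilizers $H_y$ of suitable orbit representatives $y\in Y$.

Let $H$ be a closed subgroup and $\chi:H\to\FF_p^k$ a continuous epimorphism vanishing on all $H_y$. Then $\FF_p^k$ acts freely on the profinite space $(\Ker\chi)\backslash Y$. So there is a continuous $f:Y\to\FF_p^k$ with $f(hy)=f(y)+\chi(h)$. It is invariant under an open normal subgroup $U$ of $G$. Hence it induces a continuous map
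\begin{equation}\label{eq_functional}
\hat\Delta_V\to\FF_p^k,\qquad hy_0-y_0\mapsto\chi(h)\quad(h\in H),\qquad\text{where } V=HU.
\end{equation}

Put $N=\bigcap G_{(i)}$. The projections to $A$ and $B$ kill $N$, so all $N_y$ are trivial. If $N\neq1$, apply \eqref{eq_functional} with $H=N$ and $k=1$, and choose $i$ with $G_{(i)}\subseteq V$. The map $g\mapsto gy_0-y_0$ is a homomorphism from $G_{(i)}$ to the free $\ZZ_p$-module $\hat\Delta_{G_{(i)}}$. So it sends $N\subseteq G_{(i+1)}$ into $p\hat\Delta_{G_{(i)}}$, which contradicts $\chi\neq0$. Thus $G$ is RFRS.

Let $H$ be the closure of a finitely generated subgroup $H_0$ that fixes a point of $W_Y$. We claim that $H$ is procyclic or fixes a point of $Y$. Otherwise its Kurosh decomposition has $s$ nontrivial, hence infinite, factors $H_y$ and a free factor of rank $r$, with $r+s\geq2$. Let $H'$ be the kernel of the map from $H$ onto a product of finite quotients $Q_1,\dots,Q_s$ of the factors $H_y$. By the Kurosh theorem for open subgroups, the free factor of $H'$ has rank
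$$1+[H:H']\Big(r+s-1-\sum_j1/|Q_j|\Big),$$
which is at least two if the $Q_j$ are large. So there is an epimorphism $\chi:H'\to\FF_p^2$ vanishing on all $H'_y$. Choose $h_1,h_2\in H'\cap H_0$ with independent images. By \eqref{eq_functional}, the two elements $h_jy_0-y_0$ are part of a basis of the free $\ZZ_p[\![V]\!]$-module $\hat\Delta$, for some open $V\supseteq H'$. In $\QQ_p\otimes_{\ZZ_p}\hat\Delta_{G_{(i)}}$ they generate a submodule of dimension $2[V:G_{(i)}]$. This contradicts Lemma \ref{lemma_Lueck} and proves the claim.

Suppose that $g$ fixes $y-y_0$, and take $1\neq a\in G_y$. By the claim, $g$ and $a$ commute or fix a common point of $Y$. In both cases $g\in G_y$. So $y-y_0$ has stabilizer $G_y$, and $Y$ embeds in $W_Y$. The stabilizer of any other point meets all $G_y$ trivially. By the claim, any two of its elements lie in a procyclic subgroup.
\end{proof}

\begin{Proposition}\label{proposition_orbits}
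Let $G$ be an RFRS pro-$p$-group with $\beta(G)>0$. Then the points of $W_G$ with nontrivial stabilizer form infinitely many orbits.
\end{Proposition}
\begin{proof}
Suppose that $x_1,\dots,x_n$ represent all these orbits, and choose $1\neq g_j\in G_{x_j}$. Let $U=G_{(i)}$ and $m=[G:U]$. The group $U$ is the union of the nontrivial stabilizers $U_x$, which fall into at most $nm$ conjugacy classes in $U$. So the image of some $U_x$ in $U/\Phi(U)$ has index at most $nm$. Since $U$ is normal, we may assume that $x=x_j$. Let $H$ be the closed subgroup generated by $g_j$ and by finitely many elements of $U_x$ that generate this image. For $R=\Ker(\FF_p[\![G/H]\!]\to\FF_p)$, the exact sequence in continuous homology
$$H_1(U,\FF_p[\![G/H]\!])\longrightarrow U/\Phi(U)\longrightarrow R_U\longrightarrow\FF_p[G/UH]$$
gives $\dim R_U\leq\log_p(nm)+[G:UH]$. As $i\to\infty$, the orders of all $g_j$ in $G/U$ tend to infinity, so the right-hand side is $o(m)$. This contradicts Lemma \ref{lemma_inequality} with $V=G$.
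\end{proof}

\section{Proof of Main Theorem}

For a finitely generated pro-$p$-group $G$ the commutator subgroup is closed \cite[Proposition 1.19]{DDMS}, so $\Hd_1(G,\ZZ)$ is a $\ZZ_p$-module with $d(G)$ generators. For $n\geq2$ the group $\Hd_n(\ZZ_p,\ZZ)=\Lambda^n_\ZZ\ZZ_p$ is torsion-free of rank $\cc$. It is divisible, since $\ZZ_p/\ell\ZZ_p$ is cyclic for every prime $\ell$. So it is isomorphic to $\QQ^{\oplus\cc}$.

For (1) and (2), apply Corollary \ref{corollary_homology} to the actions of Propositions \ref{proposition_Demushkin} and \ref{proposition_product}. Choose a nontrivial commutator $g$. In case (2) take $g=[a,b]$ with $1\neq a\in A$ and $1\neq b\in B$; it dies in $A\times B$, so it fixes no point of $Y$. In both cases the stabilizer of $x_g$ is isomorphic to $\ZZ_p$, and its subgroup $g^{\ZZ_p}$ lies in the kernel of \eqref{eq_H1}. Hence the free summand is $\ZZ^{\oplus\cc}$. Apart from the two orbits of $Y$ in case (2), there are at least one and at most $\cc$ orbits in $X$, each with stabilizer $\ZZ_p$. Together they contribute $\QQ^{\oplus\cc}$ in every degree $n\geq2$. The orbits of $Y$ contribute the homology of $A$ and $B$.

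For (3), suppose first that $G$ is RFRS. By Proposition \ref{proposition_orbits} we can choose $d(G)+1$ points $x\in W_G$ with nontrivial stabilizers, in different orbits. For each of them take the last $i$ with $G_x\subseteq G_{(i)}$ and an element $g_x\in G_x\setminus G_{(i+1)}$. The group $g_x^{\ZZ_p}$ lies in $G_x$. Some continuous homomorphism $G_{(i)}\to\ZZ_p$ is injective on it, so it embeds in $H_1(G_x,\ZZ)$. On the sum of these $d(G)+1$ copies of $\ZZ_p$ the map \eqref{eq_H1} is $\ZZ_p$-linear, so its kernel contains $\ZZ_p$. Corollary \ref{corollary_homology} gives the summand $\ZZ^{\oplus\cc}$.

In general put $N=\bigcap G_{(i)}$. Every continuous homomorphism $G_{(i)}\to\ZZ_p$ kills $N$, so $G/N$ is RFRS and $\beta(G/N)=\beta(G)$. Thus there is an epimorphism $\Hd_2(G/N,\ZZ)\to\ZZ^{\oplus\cc}$. By the five term exact sequence, the cokernel of $\Hd_2(G,\ZZ)\to\Hd_2(G/N,\ZZ)$ is the kernel of $N/[N,G]\to\Hd_1(G,\ZZ)$. For a prime $\ell\neq p$, the source of this map is $\ell$-divisible and the target has no $\ell$-torsion, so the kernel is $\ell$-divisible. Hence the image of $\Hd_2(G,\ZZ)$ in $\ZZ^{\oplus\cc}$ has $\ell$-divisible cokernel. This image is therefore free of rank $\cc$, and it splits off.

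Finally, let $G$ have a presentation with $d$ generators and $r\leq d-2$ relations. An open subgroup $U$ of index $m$ has a presentation with $1+m(d-1)$ generators and $mr$ relations. So $b_1(U)>m$ and $\beta(G)\geq1$. \qed

\end{document}
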